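\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{constr}[thm]{Construction}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\dW}{\mathcal{W}}

\begin{document}

\title{The minimum number of odd cycles in $4$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In connection with a problem of Gallai, Ma and Yang proved that a $4$-critical graph with $n$ vertices and cycle rank $t$ has at least $0.02t^2=\Omega(n^2)$ odd cycles. We find the optimal bound in each of the two parameters. First, such a graph has at least $\binom t2+1$ odd cycles, and odd wheels attain this number. Second, for all sufficiently large $n$ the minimum number of odd cycles in an $n$-vertex $4$-critical graph is exactly $\binom{n-1}2+1-4r$, where $r$ is the largest integer with $r\le (n-1)/4$ and $r\equiv n\pmod 2$. We also determine all graphs attaining this minimum; they are not wheels. The main tool is a lower bound on the number of cycles of each parity through two given edges, which we prove using flow polytopes.
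\end{abstract}

\section{Introduction}

Graphs are finite and simple unless we say otherwise. A graph is \emph{$k$-critical} if its chromatic number is $k$ and all its proper subgraphs are $(k-1)$-colorable. The following question was raised by Gallai in 1984 (see \cite[Problem 5.9]{JT}).

\begin{prob}[Gallai]\label{prob:G}
Does every $k$-critical graph with $n$ vertices have at least $n$ subgraphs that are $(k-1)$-critical?
\end{prob}

For fixed $k\ge4$, lower bounds of order $\log n$, $n^{1/(k-1)}$ and $n^{1/(k-2)}$ were given by Stiebitz \cite{St}, Abbott and Zhou \cite{AZ}, and Ma and Yang \cite{MY}, respectively. When $k=4$, the subgraphs in question are the odd cycles. We write $f(G)$ for the number of odd cycles of $G$, and $t(G)$ for the dimension of its cycle space, so $t(G)=|E(G)|-|V(G)|+1$ if $G$ is connected. Hare \cite{Ha} settled this case by proving $f(G)\ge(8n-29)/3$. Ma and Yang then found the correct order of magnitude, and to our knowledge their bound has not been improved since.

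\begin{thm}[\cite{MY}]\label{thm:MY}
Every $4$-critical graph $G$ satisfies $f(G)\ge0.02\,t(G)^2$.
\end{thm}

Our first result is the sharp form of this inequality.

\begin{thm}\label{thm:t}
Every $4$-critical graph $G$ satisfies $f(G)\ge\binom{t(G)}2+1$.
\end{thm}

Equality holds for every odd wheel, that is, an odd cycle (the \emph{rim}) with a further vertex (the \emph{hub}) joined to all its vertices by \emph{spokes}. However, $t(G)$ can be as small as $(2n+1)/3$, so in terms of the order Theorem~\ref{thm:t} yields only about $\frac29n^2$ odd cycles. The wheel has $\binom{n-1}2+1$, and the following graphs have fewer.

\begin{constr}\label{con}
Let $\ell\ge3$ be odd and let $0\le r\le\ell$. In the wheel with $\ell$ spokes choose $r$ spokes. For each chosen spoke $uv$, where $u$ may be either end, delete $uv$ and add a new triangle $abc$ together with the edges $ua,ub,cv$. Let $\dW(\ell,r)$ be the family of graphs obtained in this way.
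\end{constr}

Each replacement is a Haj\'os sum with $K_4$, so these graphs are $4$-critical. They have $n=\ell+3r+1$ vertices. A replaced spoke contains two triangles and can be traversed along four paths. Any two paths along different spokes are completed to an odd cycle by exactly one arc of the rim. Including the rim itself, the number of odd cycles is therefore
\[
\binom{\ell+3r}2-r\binom42+2r+1=\binom{n-1}2+1-4r.
\]
Our main theorem says that this construction is optimal. Let $r_n$ be the largest integer with $r_n\le(n-1)/4$ and $r_n\equiv n\pmod2$.

\begin{thm}\label{thm:n}
There is an $n_0$ such that every $4$-critical graph $G$ on $n\ge n_0$ vertices satisfies
\[
f(G)\ge\binom{n-1}2+1-4r_n,
\]
with equality if and only if $G\in\dW(n-1-3r_n,\,r_n)$.
\end{thm}

In particular $f(G)\ge\binom{n-2}2$ for large $n$, and this is attained when $n\equiv5\pmod8$.

Both theorems rest on a result for $3$-connected graphs. An \emph{odd $K_4$} is a subdivision of $K_4$ in which the four cycles corresponding to triangles are odd. Let $\tau(G)$ be the least number of vertices meeting all odd cycles of $G$.

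\begin{thm}\label{thm:3}
Let $J$ be a $3$-connected graph, or signed graph, containing an odd $K_4$. Put $t=t(J)$ and $\tau=\tau(J)$. Then
\begin{itemize}
\item[(i)] $f(J)\ge\binom t2+1$;
\item[(ii)] $f(J)\ge\binom{\tau-1}3$;
\item[(iii)] $f(J)\ge0.501t^2$, provided that $\tau\ge3$ and $t$ is sufficiently large.
\end{itemize}
\end{thm}

Ma and Yang proved the bound $0.02t^2$ for all $3$-connected non-bipartite graphs. Part (i) fails in that generality: for $m\ge3$, adding to $K_{3,m}$ an edge inside the class of size three gives $t=2m-1$ and only $m^2$ odd cycles.

We follow \cite{MY} in working with signed graphs, in counting cycles ear by ear, and in the computation at a $2$-cut. The new ingredient is Lemma~\ref{lem:two}, which shows that two disjoint edges $e,g$ of a $3$-connected signed graph $J$ lie in at least $\tau(J-e-g)$ cycles of each parity. That there is one cycle of each parity when $\tau(J-e-g)\ge1$ is a theorem of DeVos and Nurse \cite{DN}.

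Section~2 contains notation and preliminary facts. In Section~3 we count paths by means of flows. Sections~4, 5 and 6 prove Theorems~\ref{thm:3}, \ref{thm:t} and \ref{thm:n}, respectively, and Section~7 lists some questions that remain open.

\section{Preliminaries}

In a \emph{signed graph} every edge is declared even or odd. The parity of a path, a cycle or a union of paths is the parity of its number of odd edges. A graph is regarded as a signed graph whose edges are all odd. The definitions of $f$, $t$, $\tau$ and of an odd $K_4$ apply to signed graphs without change. An odd $K_4$ has $t=3$, $f=4$ and $\tau=2$, and each of its edges lies in two cycles of each parity.

We use two classical results on $4$-critical graphs.

\begin{thm}[Catlin \cite{Ca}]\label{thm:Ca}
Every graph of chromatic number at least $4$ contains an odd $K_4$.
\end{thm}

\begin{thm}[Kostochka and Yancey \cite{KY}]\label{thm:KY}
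A $4$-critical graph on $n$ vertices has at least $(5n-2)/3$ edges. Equivalently, its cycle rank is at least $(2n+1)/3$.
\end{thm}

The next lemma says that a sparse $4$-critical graph is far from bipartite. Orientations were used in a similar way by Kostochka and Reiniger \cite{KR}.

\begin{lem}\label{lem:tau}
If $G$ is a $4$-critical graph on $n$ vertices, then $n-1-t(G)\le2\tau(G)-4$.
\end{lem}

\begin{proof}
We need two facts. A bipartite graph is colorable from lists $L(v)$ if it has an orientation in which each $v$ has outdegree less than $|L(v)|$ \cite{AT}. A graph has an orientation with outdegrees at most $c(v)$ if every vertex set $Y$ spans at most $\sum_{v\in Y}c(v)$ edges \cite{Hk}.

Let $X$ be a set of $\tau(G)$ vertices meeting all odd cycles. It spans an edge, since $G$ is not $3$-colorable. Suppose $X\subseteq R\subsetneq V(G)$. Then $G[R]$ has a $3$-coloring, and this does not extend to the bipartite graph $G-R$. Apply the two facts with $c(v)=2-|N(v)\cap R|$. We find a nonempty $Y\subseteq V(G)\setminus R$ such that $G[R\cup Y]$ has at least $2|Y|+1$ more edges than $G[R]$. Starting from $R=X$ and repeating, we obtain $|E(G)|\ge1+2(n-|X|)+1$, which is the assertion.
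\end{proof}

For a subgraph $S$, an \emph{$S$-path} is a path with at least one edge that has only its two ends in $S$ and uses no edge of $S$. Suppose $S$ is a subdivision of a $3$-connected graph. The paths of $S$ corresponding to edges are its \emph{links}. The \emph{frame} of $S$ is the $3$-connected signed graph obtained by replacing each link with an edge of the same parity. It has the same values of $f$, $t$ and $\tau$ as $S$. The following is a form of the construction of Barnette and Gr\"unbaum \cite{BG}.

\begin{lem}\label{lem:BG}
Let $J$ be $3$-connected and let $S\subsetneq J$ be a subdivision of a $3$-connected graph. Then $J$ contains a subdivision $S'$ of a $3$-connected graph that arises from $S$ by one of these steps.
\begin{itemize}
\item[(S1)] Add an $S$-path from an interior vertex of a link to a vertex outside that link.
\item[(S2)] $S$ is $3$-connected; add an edge of $J$ between two of its vertices.
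\item[(S3)] $S$ is $3$-connected; add three paths (the \emph{legs}) from a new vertex to three distinct vertices of $S$, otherwise disjoint from $S$ and from each other.
\end{itemize}
\end{lem}

\begin{proof}
If a link has an interior vertex, then (S1) is possible because the ends of the link do not separate $J$. Otherwise $S$ is $3$-connected, and (S2) or (S3) is possible by Menger's theorem. It is standard that these operations keep the frame simple and $3$-connected \cite{BG}.
\end{proof}

Steps (S1) and (S2) increase $t$ by one, and (S3) increases it by two. Every step increases $\tau$ by at most one, since all new cycles share a vertex.

A \emph{side} of a $2$-connected graph is a subgraph $\Gamma$ without isolated vertices that has exactly two vertices in common with the subgraph $\Gamma^c$ formed by the remaining edges. These two vertices are its \emph{terminals}, and its other vertices are \emph{interior}. A \emph{path through $\Gamma$} is a path in $\Gamma$ between the terminals. The number of vertices shared by an edge set and its complement is a submodular function. Hence, if two sides have a common edge and their union is not the whole graph, then their union is a side.

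\section{Counting paths with parity via flows}

Let $A$ and $B$ be disjoint vertex sets of a signed graph $H$ with $|A|=|B|\in\{1,2\}$. A \emph{linkage} is a union of $|A|$ disjoint paths from $A$ to $B$. A \emph{strict flow} consists of a subgraph $\Sigma$ without isolated vertices (its \emph{support}), an acyclic orientation of $\Sigma$ in which no arc enters $A$ or leaves $B$, and positive weights on the arcs, such that:
\begin{itemize}
\item every vertex of $A$ has outflow $1$ and every vertex of $B$ has inflow $1$;
\item at every other vertex, the inflow equals the outflow and is less than $1$.
\end{itemize}

The flag of faces in the next proof is the one used to build unimodular triangulations of compressed polytopes (see \cite{Su}).

\begin{lem}\label{lem:flag}
The support $\Sigma$ of a strict flow contains at least $t(\Sigma)+1$ linkages, and at least $\tau(\Sigma)$ linkages of each parity.
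\end{lem}

\begin{proof}
Fix the orientation. Let $\Pi\subseteq\mathbb R^{E(\Sigma)}$ be the polytope defined by the equations of a strict flow and the following inequalities: every arc has weight at least $0$, and every vertex outside $A\cup B$ has inflow at most $1$. By the integrality of network flows with vertex capacities, the vertices of $\Pi$ are integral. As the orientation is acyclic, they are incidence vectors of linkages. The given flow satisfies all inequalities strictly, so the affine hull of $\Pi$ is a translate of the space $W$ of real circulations on $\Sigma$. Thus $d:=\dim\Pi=t(\Sigma)$, and the first assertion follows.

Fix a parity, and call a vertex of $\Pi$ \emph{marked} if its linkage has that parity. We choose faces $\Pi=F_0\supset F_1\supset\dots\supset F_d$ and distinct vertices $V_1,\dots,V_{d+1}$ of $\Pi$ as follows. Given $F_{i-1}$, let $V_i$ be one of its vertices, marked if possible. If $i\le d$, let $F_i$ be a facet of $F_{i-1}$ that does not contain $V_i$. This facet is cut out by one of the defining inequalities; let $\rho_i$ be its slack. Every slack is $0$ or $1$ at each vertex of $\Pi$. Hence $\rho_i(V_i)=1$, and $\rho_i(V_j)=0$ for $j>i$.

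Let $\lambda_i$ be the linear part of $\rho_i$, and put $b_i=V_i-V_{d+1}$ for $i\le d$. Then $\lambda_i(b_i)=1$ and $\lambda_i(b_j)=0$ for $j>i$. So $b_1,\dots,b_d$ is a basis of $W$. Since each $\lambda_i$ has integer coefficients, every integer vector $c\in W$ equals $\sum c_ib_i$ with integers $c_i$. Moreover, $\lambda_1(c)=\dots=\lambda_k(c)=0$ implies $c_1=\dots=c_k=0$.

Let $k$ be the number of marked vertices among $V_1,\dots,V_d$. By construction these are $V_1,\dots,V_k$, and $V_{k+1},\dots,V_{d+1}$ all have the same parity. So for $i>k$, the sum of the coordinates of $b_i$ on odd edges is even. For $i\le k$ choose a vertex $z_i$ of $\Sigma$: an end of the arc, or the vertex, to which $\rho_i$ refers. If $c$ is the signed incidence vector of a cycle avoiding $z_1,\dots,z_k$, then $\lambda_i(c)=0$ for $i\le k$. So $c$ is an integer combination of $b_{k+1},\dots,b_d$, and the cycle is even. Therefore $\tau(\Sigma)\le k$.
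\end{proof}

Suppose that $H$ has a linkage, and that $H-z$ has one for every $z\notin A\cup B$. Direct all these linkages from $A$ to $B$, take their average, and cancel flow around directed cycles, including those of length two. The result is a strict flow. Now choose a strict flow whose support $\Sigma$ has as many edges as possible. Then
\begin{equation}\label{eq:ear}
\text{if a $\Sigma$-path has both ends in one component of $\Sigma$, then both lie in $A$ or both lie in $B$.}
\end{equation}
Indeed, suppose a $\Sigma$-path $R$ violates this. Take a topological order of $\Sigma$ with $A$ first and $B$ last, and direct $R$ from its earlier to its later end. The orientation stays acyclic, and no arc enters $A$ or leaves $B$. Sending a small amount of flow around a cycle of the undirected graph $\Sigma\cup R$ through $R$ enlarges the support, a contradiction.

\begin{lem}\label{lem:one}
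Two distinct vertices of a $2$-connected signed graph $H$ are joined by at least $t(H)+1$ paths, and by at least $\tau(H)$ paths of each parity.
\end{lem}

\begin{proof}
Here $|A|=|B|=1$, and the support $\Sigma$ chosen above is connected. If $\Sigma\ne H$, then there is a $\Sigma$-path, contrary to \eqref{eq:ear}. Now apply Lemma~\ref{lem:flag}.
\end{proof}

The first bound in Lemma~\ref{lem:one} also appears in \cite{MY}.

\begin{lem}\label{lem:two}
Let $e$ and $g$ be disjoint edges of a signed graph $S$, with vertex sets $A$ and $B$, and let $H=S-e-g$. Suppose that $S$ is $3$-connected, or that $H$ is $2$-connected and
\begin{itemize}
\item[(a)] no set of at most two vertices, other than $A$ and $B$, meets all paths from $A$ to $B$ in $H$;
\item[(b)] every component of $H-(A\cup B)$ has neighbors in both $A$ and $B$.
\end{itemize}
Then $e$ and $g$ lie together in at least $t(S)-1$ cycles, and in at least $\tau(H)$ cycles of each parity.
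\end{lem}

\begin{proof}
Conditions (a) and (b) also hold if $S$ is $3$-connected. Cycles through $e$ and $g$ correspond to linkages in $H$, and $t(H)\ge t(S)-2$. By (a) and Menger's theorem, $H$ has a linkage, and so does $H-z$ for every $z\notin A\cup B$. Choose $\Sigma$ as above. By Lemma~\ref{lem:flag}, it suffices to show that $\Sigma$ is $H$, or $H$ minus a cut edge.

A \emph{bridge} is an edge of $H$ outside $\Sigma$ with both ends in $\Sigma$, or a component of $H-V(\Sigma)$ together with the edges meeting it. Its \emph{attachments} are its vertices in $\Sigma$. Every bridge has at least two attachments, since $S$ is $2$-connected. By (b) and because $S$ is simple, the attachments are contained in neither $A$ nor $B$. If $\Sigma$ is connected, then \eqref{eq:ear} shows that there is no bridge, and we are done.

Otherwise we may write $e=xy$ and $g=x'y'$ so that $\Sigma$ has two components, $X\ni x,x'$ and $Y\ni y,y'$. By \eqref{eq:ear}, each bridge has exactly one attachment $u\in X$ and one attachment $v\in Y$. Call the bridge \emph{forward} if $u\ne x'$ and $v\ne y$, and \emph{backward} if $u\ne x$ and $v\ne y'$. Every bridge is of at least one kind, since $\{u,v\}\ne A,B$. Both kinds occur, by (a) applied to $\{x',y\}$ and to $\{x,y'\}$.

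Suppose that the bridges do not all have the same attachments. Then there are a forward bridge with attachments $u_1,v_1$ and a backward bridge with attachments $u_2,v_2$, such that $(u_1,v_1)\ne(u_2,v_2)$. Take a $\Sigma$-path $R_i$ in each of them. Direct $R_1$ from $X$ to $Y$, and $R_2$ from $Y$ to $X$.

If this creates a directed cycle, then $\Sigma$ has directed paths, possibly trivial, from $u_2$ to $u_1$ and from $v_1$ to $v_2$. It follows that $u_1\ne x$, $u_2\ne x'$, $v_2\ne y$ and $v_1\ne y'$. In this case reverse both $R_1$ and $R_2$. A directed cycle would now force $u_1=u_2$ and $v_1=v_2$, so there is none.

In either case we have an acyclic orientation in which no arc enters $A$ or leaves $B$. Sending a small amount of flow around a cycle made of $R_1$, $R_2$ and undirected paths in $X$ and $Y$ enlarges the support, a contradiction.

So all bridges have the same attachments $u,v$, and $u$ is a cut vertex of $H$. Hence $S$ is $3$-connected, and the only bridge is the edge $uv$. This is a cut edge of $H$.
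\end{proof}

Let $e,g$ be distinct edges of a $3$-connected signed graph $J$. Applying Lemma~\ref{lem:two}, or Lemma~\ref{lem:one} to $J-x$, we obtain the following bounds on the cycles through both edges.
\begin{equation}\label{eq:pair}
\begin{array}{l|c|c}
 & \text{in total} & \text{of each parity}\\ \hline
e,g\text{ disjoint} & t(J)-1 & \tau(J-e-g)\\
e,g\text{ share a vertex }x & t(J-x)+1 & \tau(J-x)
\end{array}
\end{equation}
In particular, there are always at least two such cycles.

\section{Proof of Theorem \ref{thm:3}}

We first count cycles through a single edge. For unsigned graphs, the bound $t(J)-1$ below follows from \cite[Lemma 5.2]{MY}.

\begin{lem}\label{lem:edge}
Let $J$ be a $3$-connected signed graph containing an odd $K_4$. Then every edge $e$ lies in at least $\max\{t(J)-1,\binom{\tau(J)-2}2\}$ cycles of each parity.
\end{lem}

\begin{proof}
Changing the parity of $e$ exchanges the two counts and alters $\tau$ by at most one. We first show that, after possibly making this change, $e$ lies in an odd $K_4$.

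Let $Q$ be an odd $K_4$ not containing $e$, with branch vertices $a,b,c,d$, and let $P$ be a $Q$-path containing $e$. Removing the link $ab$ from $Q$ leaves a graph $\Theta$ made of three paths from $c$ to $d$. It suffices to find, for some naming of the branch vertices, a $\Theta$-path $R\supseteq P$ joining an interior vertex of the path through $a$ to an interior vertex of the path through $b$. Indeed, $\Theta\cup R$ is then a subdivision of $K_4$ with two odd triangles avoiding $e$. Its other two triangles contain $e$ and have equal parity.

Let $u,v$ be the ends of $P$. Up to symmetry there are three cases.
\begin{itemize}
\item If $u$ and $v$ lie on the link $ab$, let $R$ be this link rerouted along $P$.
\item If $u$ is interior to $ab$ and $v$ is interior to $ac$, let $R$ follow the link $ab$ from $b$ to $u$ and then follow $P$.
\item If $u$ is interior to $ac$ and $v\ne d$ lies on the link $bd$, let $R=P$.
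\end{itemize}

So assume that $e$ lies in an odd $K_4$, again called $Q$. It contains $2=t(Q)-1$ cycles of each parity through $e$. Grow $Q$ to $J$ by Lemma~\ref{lem:BG}, and consider a step from $S$ to $S'$. In the frame of $S'$, apply \eqref{eq:pair} to a new link and the link containing $e$. Since $Q-e$ contains an odd cycle, and so does $Q-x$ for every vertex $x$, the two links lie in at least $\max\{1,\tau(S')-2\}$ cycles of each parity. In step (S3) this holds for each leg, and no cycle contains all three legs, so there are at least two new cycles of each parity through $e$. This proves the bound $t(J)-1$.

In each step $\tau$ increases by at most one. It starts at $2$ and, allowing for the change of parity, ends at $\tau(J)-1$ or more. This gives $\sum_{j=3}^{\tau(J)-1}(j-2)=\binom{\tau(J)-2}2$ cycles of each parity.
\end{proof}

For part (iii) we need a better bound when the ends of $e$ do not have very large degree.

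\begin{lem}\label{lem:gain}
Let $e=xy$ be an edge of a $3$-connected signed graph $J$ such that $J-e$ contains an odd $K_4$. Then $e$ lies in at least $\frac12\big(3t(J)-d(x)-d(y)\big)-17$ odd cycles.
\end{lem}

\begin{proof}
Fix an odd $K_4$, say $Q$, in $J-e$. Call a subgraph $S\subseteq J$ containing $Q$ and $e$ \emph{good} if $S-e$ is $2$-connected and $S-x-y$ is connected.

There is a good subgraph of cycle rank at most $11$. To see this, add at most two ears to $Q$ within the $2$-connected graph $J-e$, so that the result contains $x$ and $y$. It has cycle rank at most $5$, so deleting $x$ and $y$ leaves at most six components. Join them by at most five further ears within $J-x-y$, and add $e$.

We show that every good $S\ne J$ extends to a good $S'$ with $k:=t(S')-t(S)\in\{1,2\}$ and the following property:
\begin{quote}
$S'$ has at least $k$ new odd cycles through $e$, and it has at least $k+1$ unless $k$ or more new edges are incident with $x$ or $y$.
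\end{quote}
This suffices. The exceptional steps increase the cycle rank by at most $d(x)+d(y)$ in total, so there are at least $\frac12(t(J)-11-d(x)-d(y))$ other steps. Adding $t(J)-11$ to this number gives the bound.

A \emph{pocket} is a side of $S$ that is a proper subgraph of $S-e$. Since $S-x-y$ is connected, no pocket contains both $x$ and $y$, as these would be its terminals. We claim that the union of two pockets $\Gamma,\Gamma'$ with a common edge is a pocket. It is a side, so we need only exclude $\Gamma\cup\Gamma'=S-e$. Suppose this holds and, say, $x\in\Gamma$. Then $x$ is a terminal of $\Gamma$. As $S-e$ is $2$-connected, both terminals of $\Gamma$ meet edges of $S-e$ outside $\Gamma$, and so $x\in\Gamma'$. Thus $x$ lies in both pockets. The same holds for $y$, a contradiction.

\medskip\noindent\emph{Case 1: no pocket has an interior vertex.}
Then $S$ is $3$-connected, and we take a step (S2) or (S3). By \eqref{eq:pair}, a new link avoiding $x$ and $y$ lies with $e$ in at least $\tau(Q)=2$ odd cycles. Any other new link lies with $e$ in at least one. This settles (S2). In (S3), suppose that $j\le2$ legs end in $\{x,y\}$. Every new cycle uses two legs, so there are at least $\lceil(6-j)/2\rceil$ new odd cycles through $e$, as required.

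\medskip\noindent\emph{Case 2: some pocket has an interior vertex.}
Choose a maximal pocket $\Gamma$ with an interior vertex, and if possible one containing an odd cycle. Since $J$ is $3$-connected, there is an $S$-path $g$ from an interior vertex $v$ of $\Gamma$ to a vertex $w$ of $S$ outside $\Gamma$. The graph $S'=S\cup g$ is good. Every pocket containing $v$ shares an edge with $\Gamma$, and so lies in $\Gamma$. Hence no pocket contains both $v$ and $w$. In particular they are not adjacent in $S$, and we may regard $g$ as an edge.

Suppose first that $w\notin\{x,y\}$. We check the hypotheses of Lemma~\ref{lem:two} for $A=\{x,y\}$, $B=\{v,w\}$ and the $2$-connected graph $H=S-e$. If a set $Z$ violates (a), then the edges meeting those components of $H-Z$ that intersect $B$ form a pocket containing $v$ and $w$. A component of $H-(A\cup B)$ with no neighbor in $A$ also yields such a pocket. A component with no neighbor in $B$ contradicts the connectivity of $S-x-y$. So the lemma applies, and gives $\tau(H)\ge2$ new odd cycles through $e$.

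Now suppose, by symmetry, that $w=x$. There is an odd cycle $C$ in $S-x$ that lies in no pocket containing $x$. Indeed, if $\Gamma$ contains an odd cycle, take that one. Otherwise no pocket contains an odd cycle, and we take one in $Q-x$.

We claim that $S-x$ has two disjoint paths from $\{v,y\}$ to $C$. If not, a single vertex $z$ separates $\{v,y\}$ from $C$ in $S-x$, and $z\ne y$ because $S-x-y$ is connected. The edges meeting the component of $S-x-z$ that contains $C-z$ then form a pocket containing $C$ and $x$, a contradiction. The two paths, together with $e$, $g$ and a suitable arc of $C$, form a new odd cycle through $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Start with an odd $K_4$, say $Q$, and grow it to $J$ by Lemma~\ref{lem:BG}. Consider a step from $S$ to $S'$.

(i) In a step (S1) or (S2), Lemma~\ref{lem:edge} applied to the frame of $S'$ gives at least $t(S)$ new odd cycles.

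In a step (S3), any two vertices $a,b$ of $S$ are joined by at least $t(S)-1$ paths of each parity that have two or more edges. This follows from Lemma~\ref{lem:edge}, applied to $S$ or to $S+ab$. So each pair of legs lies in at least $t(S)-1$ odd cycles. If $t(S)\ge4$, the total is at least $3t(S)-3\ge t(S)+(t(S)+1)$.

If $t(S)=3$, then $S$ is $K_4$ and the legs end in an odd triangle. This triangle is the sum of three cycles, each made of two legs and one edge, so one of these cycles is odd. We get $6+1=t(S)+(t(S)+1)$ new odd cycles in this case as well. Therefore
\[
f(J)\ge f(Q)+\sum_{j=3}^{t-1}j=\binom t2+1.
\]

(ii) For each $j$ with $3\le j\le\tau$, some step raises $\tau(S)$ from $j-1$ to $j$. By Lemma~\ref{lem:edge} it creates at least $\binom{j-2}2$ odd cycles. These numbers sum to $\binom{\tau-1}3$.

(iii) Suppose that some vertex $x$ has degree more than $0.8t$. By \eqref{eq:pair}, each pair of edges at $x$ lies in at least $\tau(J-x)\ge2$ odd cycles. So $f(J)\ge d(x)(d(x)-1)\ge0.6t^2$ for large $t$. Assume then that all degrees are at most $0.8t$.

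There are at least $0.05t-O(1)$ steps with $t(S')\ge0.9t$. In all but $O(1)$ of them, there is a new link whose ends have degree sum at most $0.85t$ in $S'$. For (S1) and (S3) this holds because one end has degree three. If it fails in a step (S2), then the new edge of $J$ joins two vertices of degree more than $0.05t$. There are only $O(1)$ such vertices, since $\sum_v(d(v)-2)=2t-2$.

By Lemma~\ref{lem:gain}, applied to the frame of $S'$, such a link lies in at least $t(S')+0.025t-17$ odd cycles of $S'$. In a step (S3), the other two legs lie in at least $t(S)-1$ further odd cycles. Each of these steps thus exceeds the count used in (i) by at least $0.025t-17$. Hence $f(J)\ge\binom t2+0.00125t^2-O(t)$, which proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thm:t}}

Dirac \cite{Di} described the $2$-cuts of critical graphs. We use a signed version of his description, which avoids identifying vertices. In this section parallel edges are allowed, except in $3$-connected graphs.

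A \emph{coloring} of a signed graph assigns one of three colors to each vertex, so that the ends of each odd edge have different colors and the ends of each even edge have the same color. A signed graph is \emph{critical} if it has no coloring but all its proper subgraphs have one. Thus every $4$-critical graph is critical.

Let $G$ be critical. It is connected and has no cut vertex, and its even edges form a forest. Let $G^\circ$ be obtained by contracting the even edges, and put
\[
s(G)=|V(G^\circ)|-1=|V(G)|-1-\#\{\text{even edges of }G\}.
\]
If $G^\circ$ has a loop, then $G$ is a cycle with exactly one odd edge, and $s(G)=0$. Otherwise $G^\circ$ is a simple $4$-critical graph with $t(G^\circ)=t(G)$. Cycles and subdivisions of $K_4$ in $G^\circ$ lift to $G$ with their parities unchanged, and in particular $\tau(G^\circ)\le\tau(G)$. By Theorems~\ref{thm:Ca} and \ref{thm:KY} and Lemma~\ref{lem:tau}, a critical signed graph $G$ other than a cycle therefore contains an odd $K_4$ and satisfies
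\begin{equation}\label{eq:crit}
3\le s(G)\le\tfrac32\big(t(G)-1\big),\qquad s(G)-t(G)\le2\tau(G)-4.
\end{equation}

Let $\Gamma$ be a side of $G$. Both $\Gamma$ and $\Gamma^c$ have colorings, and colors can be permuted. So one of the two forces the terminals to have equal colors, and the other forces them to have different colors. We call the first an \emph{even side} and the second an \emph{odd side}. Replacing a side by an edge of the same parity gives a critical signed graph.

Let $\Gamma^+$ be obtained by replacing $\Gamma^c$ in this way, and put $s(\Gamma)=s(\Gamma^+)$. Counting vertices and edges gives
\[
t(\Gamma^+)=t(\Gamma)+1,\qquad t(G)=t(\Gamma)+t(\Gamma^c)+1,\qquad s(G)=s(\Gamma)+s(\Gamma^c).
\]
If $\Gamma$ is a path, then $s(\Gamma)=t(\Gamma)=0$, and its parity as a side equals its parity as a path. Otherwise we call $\Gamma$ \emph{thick}. For a thick side, \eqref{eq:crit} gives $s(\Gamma)\ge3$ and $t(\Gamma)\ge\frac23s(\Gamma)\ge2$.

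\begin{lem}\label{lem:dec}
Let $G$ be a critical signed graph with at least three edges, and let $e\in E(G)$. There is a critical signed graph $J$ containing $e$, which is a triangle or is $3$-connected, such that $G$ arises from $J$ by replacing each edge $h\ne e$ with a side $\Gamma_h$ of the same parity. Moreover, $t(G)=t(J)+\sum_ht(\Gamma_h)$ and $s(G)=s(J)+\sum_hs(\Gamma_h)$.
\end{lem}

\begin{proof}
As long as there is a side $\Gamma$ not containing $e$ such that $\Gamma$ and $\Gamma^c$ each have at least two edges, replace $\Gamma$ by an edge. This lowers $t$ by $t(\Gamma)$ and $s$ by $s(\Gamma)$. The process ends with a triangle, three parallel edges, or a simple $3$-connected graph. Three parallel edges do not form a critical graph.
\end{proof}

\begin{lem}\label{lem:side}
If a critical signed graph $G$ is not a cycle, then every edge lies in at least $t(G)-1$ cycles of each parity. Consequently, there are at least $t(\Gamma)$ paths of each parity through every thick side $\Gamma$.
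\end{lem}

\begin{proof}
The second statement is the first one applied to the new edge of $\Gamma^+$. We prove the first by induction on the number of edges. Given an edge $e$, take $J$ as in Lemma~\ref{lem:dec}. By induction, the second statement holds for each thick $\Gamma_h$.

Suppose that $J$ is a triangle, and let $a,b$ be the cycle ranks of the two sides, so that $t(G)-1=a+b$. If both sides are thick, then $e$ lies in at least $2ab\ge a+b$ cycles of each parity. If only one is thick, the assertion is immediate.

Suppose that $J$ is $3$-connected. Fix a \emph{standard} path through each $\Gamma_h$ with the parity of $h$. By Lemma~\ref{lem:edge}, at least $t(J)-1$ cycles of each parity pass through $e$ and use only standard paths. For thick $\Gamma_h$, at least two cycles of $J$ contain $e$ and $h$. They give at least $2(t(\Gamma_h)-1)\ge t(\Gamma_h)$ cycles of each parity through $e$ whose only non-standard path is in $\Gamma_h$. The total is at least $t(G)-1$.
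\end{proof}

Theorem~\ref{thm:t} is a special case of the following statement.

\begin{thm}\label{thm:signed}
If a critical signed graph $G$ is not a cycle, then $f(G)\ge\binom{t(G)}2+1$.
\end{thm}

\begin{proof}
We use induction on the number of edges. If $G$ is $3$-connected, apply Theorem~\ref{thm:3}(i). Otherwise there are complementary sides $\Gamma_1,\Gamma_2$, each with at least two edges, where $\Gamma_1$ is even and $\Gamma_2$ is odd. If one of them is a path, we replace it by an edge, which changes neither $f$ nor $t$.

So assume that both are thick, and put $t_i=t(\Gamma_i)$. Let $a_i$ and $b_i$ be the numbers of even and odd paths through $\Gamma_i$. By Lemma~\ref{lem:side}, $a_i,b_i\ge t_i$. We have $f(\Gamma_1^+)=f(\Gamma_1)+a_1$ and $f(\Gamma_2^+)=f(\Gamma_2)+b_2$. Hence
\begin{align*}
f(G)&=f(\Gamma_1^+)+f(\Gamma_2^+)+(a_1-1)(b_2-1)+a_2b_1-1\\
&\ge\binom{t_1+1}2+\binom{t_2+1}2+(t_1-1)(t_2-1)+t_1t_2+1\\
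&=\binom{t(G)}2+1+(t_1-1)(t_2-1).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:n}}

Let $G$ be a $4$-critical graph on $n$ vertices, where $n$ is sufficiently large, and put $N=n-1=s(G)$. Assume that
\begin{equation}\label{eq:ass}
f(G)\le\binom N2+1-4r_n\le\binom N2-N+8.
\end{equation}
In view of the count after Construction~\ref{con}, it suffices to show that $G\in\dW(N-3r_n,r_n)$.

Choose a minimal side $\Gamma$ with $s(\Gamma)\ge N/2$. One exists, since the complement of an edge has $s=N$. Apply Lemma~\ref{lem:dec} to $\Gamma^+$ and its new edge, and let that edge stand for $\Gamma^c$. Then $G$ arises from a critical signed graph $J$, which is a triangle or is $3$-connected, by replacing each edge with a side. The sides inside $\Gamma$ have $s<N/2$ by minimality, and $s(\Gamma^c)\le N/2$.

Let $\Gamma_1,\dots,\Gamma_r$ be those of the sides that are thick, and let $h_1,\dots,h_r$ be the corresponding edges of $J$. The other sides are single edges, as $G$ has minimum degree at least three. Put
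\[
s_i=s(\Gamma_i),\qquad u_i=\lceil2s_i/3\rceil,\qquad y_i=2u_i-1.
\]
Then $3\le s_i\le N/2$, $\;2\le u_i\le t(\Gamma_i)$, and $N=s(J)+\sum_is_i$.

By Lemma~\ref{lem:side}, we may select $u_i$ paths of each parity through $\Gamma_i$. One selected path with the parity of $h_i$ is called \emph{standard}. The other $y_i$ selected paths are called \emph{alternative}.

\begin{claim}
$J$ is $3$-connected.
\end{claim}

\begin{proof}
Suppose that $J$ is a triangle, so $s(J)=0$. The two sides inside $\Gamma$ each have $s<N/2$, and their values of $s$ sum to at least $N/2$. Hence all three sides are thick, and $f(G)\ge4u_1u_2u_3$. Assume that $s_3$ is the smallest of the $s_i$. If $s_3\ge N/100$, then $f(G)=\Omega(N^3)$. Otherwise $s_1,s_2\ge0.49N$, and $f(G)\ge8u_1u_2>0.8N^2$. Both contradict \eqref{eq:ass}.
\end{proof}

From now on write $t=t(J)$ and $\delta=s(J)-t$. We count four disjoint families of odd cycles of $G$. In the first three, all paths used through the sides $\Gamma_i$ are selected ones.

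\smallskip
(1) Exactly $f(J)$ odd cycles use only standard paths.

\smallskip
(2) Among the alternative paths through $\Gamma_i$, there are $u_i-1$ with the parity of $h_i$ and $u_i$ with the other parity. By Lemma~\ref{lem:edge}, at least $y_i(t-1)$ odd cycles use an alternative path in $\Gamma_i$ and standard paths elsewhere.

\smallskip
(3) For $i<j$, let $p_{ij}$ be the number of odd cycles that use alternative paths in $\Gamma_i$ and $\Gamma_j$ and standard paths elsewhere. Let $c_{ij}\ge2$ be the number of cycles of $J$ through $h_i$ and $h_j$. Each of these contributes $(y_iy_j+1)/2$ to $p_{ij}$ if it is odd, and $(y_iy_j-1)/2$ if it is even. Since $y_iy_j\ge9$,
\begin{equation}\label{eq:p}
p_{ij}-y_iy_j\ge4(c_{ij}-2)-1.
\end{equation}
By \eqref{eq:pair}, adjacent edges $h_i,h_j$ lie in cycles of both parities, while disjoint ones have $c_{ij}\ge t-1$. So $p_{ij}\ge y_iy_j$, except that $p_{ij}$ may equal $y_iy_j-1$ for at most three pairs when $t=3$.

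\smallskip
(4) By Theorem~\ref{thm:signed}, $\Gamma_i^+$ has at least $\binom{u_i+1}2+1$ odd cycles. Exactly $u_i$ of them consist of the new edge and a selected path. Each of the others lies in $\Gamma_i$ or contains an unselected path through $\Gamma_i$. Since $h_i$ lies in cycles of $J$ of both parities, such a path extends to an odd cycle of $G$ that uses standard paths elsewhere. This gives at least $\binom{u_i}2+1$ further odd cycles for each $i$.

\smallskip
Put
\[
\alpha=f(J)-\binom t2-1\ge0,\qquad\beta=\sum_{i<j}(p_{ij}-y_iy_j)\ge-3,\qquad\ell_i=\binom{2u_i}2-\binom{u_i}2-1.
\]
Adding the four counts, we get
\[
f(G)\ge\binom{t+\sum_iy_i}2+1-\sum_i\ell_i+\alpha+\beta.
\]
Let $z_i=y_i-s_i$ and $Z=\sum_iz_i$. Then $s_i/3-1\le z_i\le(s_i+1)/3$, so $0\le Z\le N$. Also $t+\sum_iy_i=N+Z-\delta$, and $\binom{M-\delta}2\ge\binom M2-\delta M$ for all integers $M$ and $\delta$. It follows that
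\begin{equation}\label{eq:main}
f(G)\ge\binom N2+1+\sum_i\gamma_i-\delta(N+Z)+\alpha+\beta,\qquad\text{where }\gamma_i=Nz_i+\binom{z_i}2-\ell_i.
\end{equation}

\begin{claim}\label{cl:g}
We have $\gamma_i\ge Ns_i/36-2N$ for all $i$. Moreover, $\gamma_i=-4$ if $s_i=3$, and $\gamma_i\ge N/2$ otherwise.
\end{claim}

\begin{proof}
From $z_i\ge s_i/3-1$ and $u_i\le(2s_i+2)/3$ we get $\binom{z_i}2\ge\frac1{18}s_i^2-\frac12s_i$ and $\ell_i\le\frac23s_i^2+s_i$. As $s_i\le N/2$,
\[
\gamma_i\ge\tfrac13Ns_i-N-\tfrac{11}{18}s_i^2-\tfrac32s_i\ge\tfrac1{36}Ns_i-2N.
\]
This is at least $N/2$ if $s_i\ge90$. If $3<s_i<90$, then $z_i\ge1$ and $\gamma_i\ge N-O(1)$. If $s_i=3$, then $u_i=2$, $z_i=0$ and $\ell_i=4$.
\end{proof}

\begin{claim}\label{cl:t}
$t\ge N/300$ and $\delta\le0$.
\end{claim}

\begin{proof}
By \eqref{eq:crit}, $s(J)\le3t/2$ and so $\delta\le t/2$. Also $r\le|E(J)|\le3t$, since $J$ has minimum degree at least three. If $t<N/300$, then Claim~\ref{cl:g} gives
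\[
\sum_i\gamma_i-\delta(N+Z)\ge\tfrac1{36}N\big(N-\tfrac32t\big)-6tN-tN>0.004N^2.
\]
By \eqref{eq:main}, this contradicts \eqref{eq:ass}.

Now suppose that $\delta\ge1$. By \eqref{eq:crit}, $\tau(J)\ge2+\delta/2$, and in particular $\tau(J)\ge3$. Since $f(J)\le f(G)\le N^2$, Theorem~\ref{thm:3}(ii) gives $\delta=O(N^{2/3})$. Since $t\ge N/300$, Theorem~\ref{thm:3}(iii) gives $\alpha=\Omega(N^2)$. Finally, $\sum_i\gamma_i\ge-4r\ge-2N$. So \eqref{eq:main} again contradicts \eqref{eq:ass}.
\end{proof}

As $t>3$, every term of $\beta$ is nonnegative. Let $r_0$ be the number of indices $i$ with $s_i=3$. By Claims~\ref{cl:g} and \ref{cl:t}, inequality \eqref{eq:main} becomes
\begin{equation}\label{eq:last}
f(G)\ge\binom N2+1-4r_0+(r-r_0)\frac N2+|\delta|N+\beta.
\end{equation}
Comparing with \eqref{eq:ass}, we find $r\ge r_0\ge r_n>N/4-2$ and $\beta\le4r_0\le2N$.

\begin{claim}\label{cl:w}
$J$ is a wheel, and $h_1,\dots,h_r$ are spokes.
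\end{claim}

\begin{proof}
By \eqref{eq:p}, every pair with $c_{ij}\ge3$ contributes at least $3$ to $\beta$. There are $\Omega(N^2)$ pairs, so $c_{ij}=2$ for one of them. By \eqref{eq:pair}, these edges $h_i,h_j$ share a vertex $x$ with $t(J-x)=1$. Thus $J-x$ is a cycle, and $J$ is a wheel with hub $x$.

Every pair of disjoint edges among $h_1,\dots,h_r$ contributes at least $4(t-3)-1\ge N/300$ to $\beta$. So there are at most $600$ such pairs. A rim edge meets only four other edges of $J$, and $r$ is large. Hence no $h_i$ is a rim edge.
\end{proof}

The wheel $J$ has $t$ spokes and $t+1$ vertices. So $r\le t$, and $|\delta|$ is the number of even edges of $J$. Consequently
\[
N\ge s(J)+3r_0=t-|\delta|+3r_0\ge4r_0-|\delta|.
\]
If $\delta\ne0$ or $r>r_0$, then \eqref{eq:last} gives $f(G)\ge\binom N2-N/2$, contrary to \eqref{eq:ass}. Therefore all edges of $J$ are odd, and $s_i=3$ for every $i$.

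Now $J$ is a $4$-critical wheel, so $t$ is odd. Each $\Gamma_i$ is an odd side, and identifying its terminals gives $K_4$. Thus $\Gamma_i$ is a triangle with two of its vertices joined to one terminal and the third joined to the other. This shows that $G\in\dW(t,r)$. From $N=t+3r$, with $t$ odd and $r\le t$, we get $r\le N/4$ and $r\equiv n\pmod2$. So $r\le r_n$, and hence $r=r_n$. The proof of Theorem~\ref{thm:n} is complete.\qed

\section{Concluding remarks}

The proof of Theorem~\ref{thm:t} works with any number $k-1\ge3$ of colors, since it uses \eqref{eq:crit} only through the inequality $t(\Gamma)\ge2$, which also follows from Theorem~\ref{thm:Ca}. Hence every $k$-critical graph $G$ with $k\ge4$ has at least $\binom{t(G)}2+1$ odd cycles.

We have not estimated the constant $n_0$ in Theorem~\ref{thm:n}, and the proof does not cover small orders.

\begin{prob}
Does the inequality of Theorem~\ref{thm:n} hold for every $4$-critical graph?
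\end{prob}

The computation in Theorem~\ref{thm:signed} shows that a $4$-critical graph attaining the bound of Theorem~\ref{thm:t} is $3$-connected. We have not classified these graphs.

\begin{prob}
Are the odd wheels the only $4$-critical graphs with $f(G)=\binom{t(G)}2+1$?
\end{prob}

Finally, our arguments depend on the fact that the $3$-critical graphs are the odd cycles. They give no new bound on the number of $(k-1)$-critical subgraphs for $k\ge5$, and as far as we know Problem~\ref{prob:G} is open in that range.

\begin{thebibliography}{99}

\bibitem{AZ} H. L. Abbott and B. Zhou, Some remarks on $(k-1)$-critical subgraphs of $k$-critical graphs, \emph{Combinatorica} 15 (1995), 469--474.

\bibitem{AT} N. Alon and M. Tarsi, Colorings and orientations of graphs, \emph{Combinatorica} 12 (1992), 125--134.

\bibitem{BG} D. W. Barnette and B. Gr\"unbaum, On Steinitz's theorem concerning convex 3-polytopes and on some properties of planar graphs, in: \emph{The Many Facets of Graph Theory}, Lecture Notes in Math. 110, Springer, 1969, 27--40.

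\bibitem{Ca} P. A. Catlin, Haj\'os' graph-coloring conjecture: variations and counterexamples, \emph{J. Combin. Theory Ser. B} 26 (1979), 268--274.

\bibitem{DN} M. DeVos and K. Nurse, Cycles through two edges in signed graphs, arXiv:2306.05574.

\bibitem{Di} G. A. Dirac, The structure of $k$-chromatic graphs, \emph{Fund. Math.} 40 (1953), 42--55.

\bibitem{Hk} S. L. Hakimi, On the degrees of the vertices of a directed graph, \emph{J. Franklin Inst.} 279 (1965), 290--308.

\bibitem{Ha} D. R. Hare, Tools for counting odd cycles in graphs, \emph{J. Combin. Theory Ser. B} 139 (2019), 163--192.

\bibitem{JT} T. R. Jensen and B. Toft, \emph{Graph Coloring Problems}, Wiley, 1995.

\bibitem{KR} A. V. Kostochka and B. M. Reiniger, The minimum number of edges in a 4-critical graph that is bipartite plus 3 edges, \emph{European J. Combin.} 46 (2015), 89--94.

\bibitem{KY} A. Kostochka and M. Yancey, Ore's conjecture for $k=4$ and Gr\"otzsch's theorem, \emph{Combinatorica} 34 (2014), 323--329.

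\bibitem{MY} J. Ma and T. Yang, Counting critical subgraphs in $k$-critical graphs, \emph{Combinatorica} 41 (2021), 669--694; arXiv:1906.09598 (to whose numbering we refer).

\bibitem{St} M. Stiebitz, Subgraphs of colour-critical graphs, \emph{Combinatorica} 7 (1987), 303--312.

\bibitem{Su} S. Sullivant, Compressed polytopes and statistical disclosure limitation, \emph{Tohoku Math. J.} 58 (2006), 433--445.

\end{thebibliography}

\end{document}
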